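\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KL}{\operatorname{D}}
\newcommand{\cstar}{c^{\star}}
\newcommand{\Lmax}{L_{\max}}

\title{A Short Proof of Optimal Regret for the\\ Layered Simplex Architecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A predictor on a large alphabet has to pay for learning which symbols occur. Feder, Fogel, Shoshani and Urbanke proved that their \emph{layered simplex architecture}, averaged over depths, pays only this price to first order. On a Zipf source with exponent $\alpha>1$ over $d$ symbols, its cumulative regret after $N$ samples is asymptotic to $k_N\ln(d/k_N)$ nats, where $k_N$ is the expected number of distinct symbols.
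We give a short, self-contained proof. One Poisson identity bounds the regret by a sum of one-symbol costs. The ordinary central limit theorem bounds these costs at a single deterministic depth, and Maclaurin's inequality gives the matching lower bound. The argument needs no local limit theorem, no rate function and no separate treatment of atypical samples. It also proves more: the original hypothesis $d=N^{\nu+o(1)}$, $\nu>1/\alpha$, can be relaxed to $d/N^{1/\alpha}\to\infty$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The regret of a Bayesian predictor depends on where its prior puts mass. When the alphabet is much larger than the set of symbols in the sample, the prior must favor distributions with few heavy coordinates. The layered simplex architecture (LSA) of \citet{feder2026layered} does this by multiplying independent random layers. The main theorem of that paper, its Theorem~7, shows that a mixture over the number of layers has optimal leading-order regret on Zipf sources.

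This paper gives a simpler proof of that theorem. The original argument, the only earlier one we know, places each observed weight in a narrow interval determined by its count. Each count calls for its own exponential tilt, so the interval probabilities are estimated by a local limit theorem that is uniform in the tilt. The estimate covers a restricted range of samples, and the others need a second argument. We avoid these steps by giving different layers different tasks. Most layers raise a weight to a common scale, a fixed number supply its count, and the last is integrated exactly.

\paragraph{Contributions.}
\begin{enumerate}[leftmargin=*,itemsep=1pt,topsep=2pt]
\item \textbf{Reduction to one symbol} (Section~\ref{sec:reduction}). On every sequence, the excess log loss is at most a sum of costs, one for each symbol.
\item \textbf{One depth for all counts} (Section~\ref{sec:depth}). A single inequality bounds the cost of every positive count. The comparison depth therefore need not depend on the sample.
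\item \textbf{Sharp regret in a wider regime} (Section~\ref{sec:scaling}). We derive the lower bound directly from Maclaurin's inequality. The two bounds match whenever $N\to\infty$ and $d/N^{1/\alpha}\to\infty$, for both depth mixtures in the original theorem (Theorem~\ref{thm:optimal}).
\end{enumerate}
Appendices~\ref{app:symbol}--\ref{app:optimal} contain all proofs and rely on no result of \citet{feder2026layered}. We work in nats. Dividing by $\ln2$ gives the statements in bits.

\section{The architecture and its depth mixtures}
\label{sec:setting}

\paragraph{The prior.}
At depth $L$, the LSA prior is the law of the probability vector $\theta$ on $\{1,\dots,d\}$ given by
\[
\theta_i=\frac{Y_i}{Y_1+\dots+Y_d},\qquad Y_i=\prod_{\ell=1}^LE_{\ell i},
\]
where the $E_{\ell i}$ are independent exponential variables of mean one. Equivalently, $\theta$ is the normalized coordinate-wise product of $L$ independent uniform points of the simplex. A sequence $x^N$ with symbol counts $m=(m_1,\dots,m_d)$ receives probability $Q_N^{(L)}(x^N)=\E\prod_i\theta_i^{m_i}$. For an iid target $p$, the cumulative regret of a predictor $Q_N$ is $\KL(p^N\|Q_N)$, and the regret per symbol is $R_N=\KL(p^N\|Q_N)/N$.

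\paragraph{The two mixtures.}
Let $\gamma$ be Euler's constant, $\cstar=1/(1-\gamma)\approx2.37$, and $\Lmax=\lceil\cstar\ln(2d)\rceil+1$. We study $Q_N=\sum_L\pi_LQ_N^{(L)}$ with
\begin{equation}
\label{eq:mixtures}
\pi_L=\frac1{\Lmax+1}\quad(0\le L\le\Lmax)\qquad\text{or}\qquad\pi_L=\frac1{L(L+1)}\quad(L\ge1).
\end{equation}
Both mixtures are \emph{label-invariant}: permuting the alphabet leaves the probability of a sequence unchanged. Both also satisfy
\begin{equation}
\label{eq:penalty}
Q_N(x^N)\ge(\Lmax+1)^{-2}\,Q_N^{(L)}(x^N)\qquad(1\le L\le\Lmax).
\end{equation}

\section{Regret via one-symbol costs}
\label{sec:reduction}

The weights $Y_i$ are independent, but normalization couples them. Poisson counts remove this coupling. Let $Y$ be one weight at depth $L\ge1$. For a scale $T>0$, define
\[
g_{L,T}(r)=\E\Bigl[e^{-Y/T}\frac{(Y/T)^r}{r!}\Bigr],\qquad r=0,1,2,\dots
\]
This is the probability that a Poisson variable with random mean $Y/T$ equals $r$. We call $-\ln g_{L,T}(r)$ the \emph{cost} of the count $r$.

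\begin{proposition}[reduction to one symbol]
\label{prop:reduction}
For every $L\ge1$, $T>0$, target $p$ and sequence $x^N$ with counts $m$,
\[
Q_N^{(L)}(x^N)\ge p^N(x^N)\prod_{i=1}^dg_{L,T}(m_i).
\]
Moreover, $-\ln g_{L,T}(0)\le1/T$.
\end{proposition}

Appendix~\ref{app:symbol} proves this. The unseen symbols together cost at most $d/T$, so it remains to bound the cost of a symbol that appears.

\section{The choice of the depth \texorpdfstring{$L$}{L}}
\label{sec:depth}

At a depth just above $\cstar\ln T$, an observed symbol costs about $\ln T$, plus a term that grows slowly with its count.

\begin{lemma}[cost of an observed symbol]
\label{lem:cost}
There is an absolute constant $T_0$ with the following property. Let $T\ge T_0$, let $j\ge1$ be an integer, and put $L=\lceil\cstar\ln T\rceil+j+1$. Then, for every integer $r\ge1$,
\begin{equation}
\label{eq:cost}
-\ln g_{L,T}(r)\le\ln T+4\sqrt{\ln T}+3j\,r^{1/j}.
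\end{equation}
\end{lemma}

\emph{Proof idea.} The first $\lceil\cstar\ln T\rceil$ layers bring the weight to scale $T$. This is their typical behavior under the size-biased law, so it costs about $\ln T$. Each of the next $j$ layers contributes a factor of about $r^{1/j}$, at a cost of order $r^{1/j}$. The last layer turns the Poisson probability into an explicit geometric one. Appendix~\ref{app:symbol} carries out these three steps.

The term $r^{1/j}$ is crude, but the next section shows that it is negligible for a Zipf source as soon as $j>\alpha$.

\section{Sharp regret from symbol discovery}
\label{sec:scaling}

Let $M_i$ be the count of symbol $i$ in $N$ independent samples from $p$. Write
\[
s_i=\Prob(M_i\ge1)=1-(1-p_i)^N,\qquad k_N=\sum_{i=1}^ds_i.
\]
We first estimate $k_N$ and two error sums. We then state the lower bound and the main theorem.

\paragraph{Three sums for a Zipf source.}
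The Zipf target is $p_{d,\alpha}(i)=i^{-\alpha}/H_{d,\alpha}$, where $H_{d,\alpha}=\sum_{i\le d}i^{-\alpha}$.

\begin{lemma}[Zipf sums]
\label{lem:zipf}
Fix $\alpha>1$ and an integer $j>\alpha$. Let $p=p_{d,\alpha}$, and let $N\to\infty$ with $d/N^{1/\alpha}\to\infty$. Then
\[
k_N\sim\Gamma(1-1/\alpha)\Bigl(\frac N{\zeta(\alpha)}\Bigr)^{1/\alpha},\qquad
\sum_is_i\ln\frac1{s_i}=O(k_N),\qquad
\sum_i\E\bigl[M_i^{1/j}\bigr]=O(k_N).
\]
\end{lemma}

\paragraph{The price of label invariance.}
The next bound holds at every sample size and for every target with full support.

\begin{proposition}[lower bound]
\label{prop:lower}
If all $p_i$ are positive and $Q_N$ is a label-invariant distribution on sequences of length $N\ge1$, then
\[
\KL(p^N\|Q_N)\ge k_N\ln\frac d{k_N}-\sum_is_i\ln\frac1{s_i}.
\]
\end{proposition}

Appendix~\ref{app:zipf} proves both statements. Together they show that every label-invariant predictor has regret at least $k_N\ln(d/k_N)-O(k_N)$ on the Zipf target.

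\paragraph{The depth mixtures attain this bound.}
The following theorem contains Theorem~7 of \citet{feder2026layered}.

\begin{theorem}[first-order optimality]
\label{thm:optimal}
Fix $\alpha>1$ and let $p=p_{d,\alpha}$. Let $N\to\infty$ with $d/N^{1/\alpha}\to\infty$; this holds in particular when $d=N^{\nu+o(1)}$ for some $\nu>1/\alpha$. For either mixture in~\eqref{eq:mixtures},
\[
\KL(p^N\|Q_N)=(1+o(1))\,k_N\ln\frac d{k_N},\qquad
R_N\sim\frac{\Gamma(1-1/\alpha)}{\zeta(\alpha)^{1/\alpha}}\,N^{1/\alpha-1}\ln\frac d{N^{1/\alpha}}.
\]
\end{theorem}

\emph{Proof idea.} Take $T=d/k_N$. The unseen symbols then cost at most $k_N$ in total, and each observed symbol costs about $\ln(d/k_N)$. The bound is a sum over symbols, so linearity of expectation completes the proof (Appendix~\ref{app:optimal}).

\section{Related work and discussion}
\label{sec:discussion}

\paragraph{The original proof.}
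The model, the theorem and the depth scale $\cstar\ln(d/k_N)$ are due to \citet{feder2026layered}. So is the idea of giving an observed symbol a weight proportional to its count. Up to scaling, $g_{L,T}$ is their one-symbol kernel, and our geometric formula is their kernel at depth one.

Their Appendix~F proves the uniform local limit theorem by Fourier inversion, expands the Cram\'er rate function, and selects a depth for each sample. It then controls atypical samples by a Chernoff bound, de-Poissonization and a comparison with depth one. Proposition~\ref{prop:reduction} and Lemma~\ref{lem:cost} replace all of this. Their Appendix~E obtains the lower bound from a chain-rule decomposition, an entropy estimate for the observed set and a variance estimate for its size. We instead use Maclaurin's inequality, which they apply to a different statement, the complexity spectrum. Their longer argument also yields explicit finite-sample constants, which we do not pursue. Remark~\ref{rem:loglog} recovers the order of their remainder.

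\paragraph{Large-alphabet coding.}
Poisson sampling is an established way to treat counts separately. \citet{yang2014large} build codes from independent count distributions, and \citet{acharya2014universal} obtain single-letter redundancy bounds. Proposition~\ref{prop:reduction} applies the same device to the prior. \citet{falahatgar2015universal} bound the redundancy of unordered power laws through the number of distinct symbols, using symmetry for their lower bound. As \citet{feder2026layered} observe, the sparse predictor of \citet{hutter2013sparse} also attains the leading term in their theorem.

\paragraph{Probabilistic tools.}
The asymptotic formula for $k_N$ goes back to \citet{karlin1967central}; see also \citet{gnedin2007notes}. Size-biasing a mean-one martingale is familiar from \citet{lyons1995conceptual}. Here it is a single fixed instance of the tilt used for Cram\'er's lower bound \citep{dembo1998large}. The Jensen step in our lower bound is the Donsker--Varadhan inequality.

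\section{Conclusion}
The optimality of LSA depth averaging follows from an estimate for one weight. Separating the layers that set the scale from those that supply the count makes this estimate elementary and valid for all counts. The upper bound then holds in the same regime as the lower bound, with no polynomial relation between $d$ and $N$.

\section*{AI Disclosure}
Claude (Anthropic) produced the proofs and the text of this paper.

\clearpage
\appendix

\section{The one-symbol bounds}
\label{app:symbol}

\begin{proof}[Proof of Proposition~\ref{prop:reduction}]
Put $z=\sum_iY_i/T$, so that $Y_i/T=z\theta_i$, and write $\binom Nm=N!/\prod_im_i!$. Then
\[
\prod_ie^{-Y_i/T}\frac{(Y_i/T)^{m_i}}{m_i!}
=\frac{e^{-z}z^N}{N!}\binom Nm\prod_i\theta_i^{m_i}
\le\binom Nm\prod_i\theta_i^{m_i}.
\]
The $Y_i$ are independent, so taking expectations gives $\prod_ig_{L,T}(m_i)\le\binom NmQ_N^{(L)}(x^N)$. Multiply by $p^N(x^N)$ and note that $\binom Nmp^N(x^N)\le1$, since it is a multinomial probability. Finally, $\E Y=1$ and Jensen's inequality give $g_{L,T}(0)=\E e^{-Y/T}\ge e^{-1/T}$.
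\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let $n=\lceil\cstar\ln T\rceil$ and $y=r^{1/j}\ge1$. Write $Y=VUE$, where $V$ is the product of the first $n$ exponential factors, $U$ is the product of the next $j$, and $E$ is the last.

\emph{The first $n$ layers.} Since $\E V=1$, the formula $d\Prob^*=V\,d\Prob$ defines a probability measure. Under $\Prob^*$, the factors of $V$ are iid with density $xe^{-x}$. Their logarithms have mean $\Gamma'(2)=1-\gamma=1/\cstar$ and a finite positive variance. Thus $\ln V$ has $\Prob^*$-mean $\ln T+O(1)$. By the central limit theorem, the $\Prob^*$-probability of
\[
A=\{T\le V\le Te^{\sqrt n}\}
\]
tends to a positive limit as $T\to\infty$. Hence there is an absolute constant $b>0$ such that, for large $T$,
\[
b\le\Prob^*(A)=\E[V\mathbf 1_A]\le Te^{\sqrt n}\,\Prob(A).
\]

\emph{The next $j$ layers.} An exponential variable lies in $[y,2y]$ with probability $e^{-y}-e^{-2y}\ge e^{-2y}$. Since $2y\le e^y$, the event
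\[
B=\{r\le U\le e^{jy}\}
\]
has probability at least $e^{-2jy}$. It is independent of $A$.

\emph{The last layer.} Put $W=VU/T$, so that $Y/T=WE$. Integrating over $E$ gives
\[
g_{L,T}(r)=\E\int_0^\infty e^{-x}e^{-Wx}\frac{(Wx)^r}{r!}\,dx
=\E\Bigl[\frac1W\Bigl(1+\frac1W\Bigr)^{-(r+1)}\Bigr].
\]
On $A\cap B$ we have $r\le W\le e^{\sqrt n+jy}$, and therefore $(1+1/W)^{r+1}\le e^{(r+1)/r}\le e^2$. Restricting the expectation to this event,
\[
g_{L,T}(r)\ge\Prob(A)\,\Prob(B)\,e^{-2-\sqrt n-jy}\ge\frac bT\,e^{-2-2\sqrt n-3jy}.
\]
Since $\cstar<4$, we have $\ln(1/b)+2+2\sqrt n\le4\sqrt{\ln T}$ for large $T$. This proves~\eqref{eq:cost}, and neither threshold on $T$ depends on $j$ or $r$.
\end{proof}

\section{Zipf sums and the lower bound}
\label{app:zipf}

\begin{proof}[Proof of Lemma~\ref{lem:zipf}]
Put $a=(N/H_{d,\alpha})^{1/\alpha}$ and $\lambda_i=Np_i=(i/a)^{-\alpha}$. Then $s_i\le\min\{1,\lambda_i\}$. Also $a\sim(N/\zeta(\alpha))^{1/\alpha}\to\infty$ and $d/a\to\infty$.

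Set $s_i=0$ for $i>d$. For fixed $x>0$, the index $i=\lceil ax\rceil$ is eventually at most $d$, and $s_i=1-(1-\lambda_i/N)^N\to1-e^{-x^{-\alpha}}$. Dominated convergence, with the bound $\min\{1,x^{-\alpha}\}$, gives
\[
\frac{k_N}a=\int_0^\infty s_{\lceil ax\rceil}\,dx\longrightarrow\int_0^\infty\bigl(1-e^{-x^{-\alpha}}\bigr)\,dx=\Gamma(1-1/\alpha).
\]
The last integral is the mean of $E^{-1/\alpha}$ for a unit exponential $E$. This proves the first claim.

For fixed $0\le u<1/\alpha<v$, comparison with the integral of a nonincreasing function gives
\begin{equation}
\label{eq:sum}
\sum_i\min\{\lambda_i^u,\lambda_i^v\}\le a\int_0^\infty\min\{x^{-\alpha u},x^{-\alpha v}\}\,dx=O(k_N).
\end{equation}
For the second claim, fix $v\in(1/\alpha,1)$. Then $(1-v)\,s_i\ln(1/s_i)\le s_i^v\le\min\{1,\lambda_i^v\}$, so~\eqref{eq:sum} applies with $u=0$. For the third, Jensen's inequality and $M_i^{1/j}\le M_i$ give $\E[M_i^{1/j}]\le\min\{\lambda_i^{1/j},\lambda_i\}$, so~\eqref{eq:sum} applies with $u=1/j$ and $v=1$.
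\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Maclaurin's inequality \citep[Theorem~52]{hardy1952inequalities} states that, for $w_1,\dots,w_d\ge0$ and $1\le r\le d$, the average of $\prod_{i\in I}w_i$ over all $r$-element sets $I$ is at most $(d^{-1}\sum_iw_i)^r$.

Take $w_i=ds_i/k_N$, whose average is one. Let $S$ be the set of symbols in the sequence, and put $F=\prod_{i\in S}w_i$. Under a label-invariant $Q_N$, the set $S$ is uniform given its size. Hence $\E_{Q_N}F\le1$. We may assume that $Q_N$ is positive everywhere, since otherwise the divergence is infinite. Jensen's inequality gives
\[
\E_{p^N}\ln F-\KL(p^N\|Q_N)=\E_{p^N}\ln\frac{FQ_N}{p^N}\le\ln\E_{Q_N}F\le0.
\]
Finally, $\E_{p^N}\ln F=\sum_is_i\ln w_i=k_N\ln(d/k_N)-\sum_is_i\ln(1/s_i)$.
\end{proof}

\section{First-order optimality}
\label{app:optimal}

\begin{proof}[Proof of Theorem~\ref{thm:optimal}]
Take $T=d/k_N$, $j=\lfloor\alpha\rfloor+1$ and $L=\lceil\cstar\ln T\rceil+j+1$. By Lemma~\ref{lem:zipf}, both $k_N$ and $T$ tend to infinity. Eventually $T\ge T_0$ and $\cstar\ln(2k_N)\ge j$; the latter implies $L\le\Lmax$. Applying~\eqref{eq:penalty}, Proposition~\ref{prop:reduction} and Lemma~\ref{lem:cost},
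\begin{align*}
\KL(p^N\|Q_N)&\le2\ln(\Lmax+1)+\sum_i\E\bigl[-\ln g_{L,T}(M_i)\bigr]\\
&\le2\ln(\Lmax+1)+\frac dT+k_N\bigl(\ln T+4\sqrt{\ln T}\bigr)+3j\sum_i\E\bigl[M_i^{1/j}\bigr].
\end{align*}
The first term is $O(\ln\ln d)=O(\ln\ln T+\ln\ln k_N)$, because $d=Tk_N$. The second equals $k_N$, and the last is $O(k_N)$ by Lemma~\ref{lem:zipf}. Proposition~\ref{prop:lower} and Lemma~\ref{lem:zipf} give the lower bound, so
\begin{equation}
\label{eq:final}
k_N\ln T-O(k_N)\le\KL(p^N\|Q_N)\le k_N\ln T+O\bigl(k_N\sqrt{\ln T}\bigr).
\end{equation}
Since $T\to\infty$, this is the first assertion. For the second, divide by $N$ and insert the formula for $k_N$, which also gives $\ln T=\ln(d/N^{1/\alpha})+O(1)$.
\end{proof}

The proof is complete. The following optional refinement brings the upper remainder down to the order $k_N\ln\ln d$ obtained by \citet{feder2026layered}.

\begin{remark}[a smaller remainder]
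\label{rem:loglog}
The upper remainder in~\eqref{eq:final} can be replaced by $O(k_N\ln\ln T)$.
\end{remark}

\begin{proof}
In the proof of Lemma~\ref{lem:cost}, let $V_h$ be the product of the first $h\le n$ factors. The central limit theorem gives $\Prob^*(V_n\ge T)\to1/2$. The $\Prob^*$-probability that one of these $n$ factors exceeds $n$ is at most $n(n+1)e^{-n}\to0$. If $V_n\ge T$ and no factor exceeds $n$, then the first $V_h$ to reach $T$ lies in $[T,nT]$. So, for large $T$, there is an $h\le n$ depending only on $T$ such that $A'=\{T\le V_h\le nT\}$ has $\Prob^*(A')\ge1/(3n)$.

Since $\Prob^*(A')=\E[V_h\mathbf 1_{A'}]$, we get $\Prob(A')\ge1/(3n^2T)$. Repeat the other two steps with $V_h$ and $A'$ in place of $V$ and $A$, so that now $r\le W\le ne^{jy}$. At depth $h+j+1\le L$, this gives~\eqref{eq:cost} with $3\ln n+\ln3+2=O(\ln\ln T)$ in place of $4\sqrt{\ln T}$. Use this depth in the proof of Theorem~\ref{thm:optimal}.
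\end{proof}

\end{document}
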